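\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}^{m-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[Non-local phase transitions with rough wells]{Non-local phase transitions with rough moving wells: optimal kernels and renormalized sharp-interface limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
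We study the sharp-interface limit of a non-local phase-transition energy whose two wells move in space. Davoli and Tasso identified the $\Gamma$-limit for $\alpha$-H\"older wells with $\alpha>1/2$, under structural restrictions on the kernel. We allow merely continuous wells and every even kernel $J\ge0$ with $0<\int J(h)(|h|\wedge|h|^2)\,dh<\infty$. This integrability is necessary for a finite surface tension. We characterize when their limit persists, and we show that the exponent $1/2$ is sharp: at that exponent a bulk term appears, and the $\Gamma$-limit may fail to exist. For rougher wells we subtract the energy of a ground state and split the remainder into a surface part and a bulk field. This gives a sharp-interface limit for even potentials with arbitrary continuous wells, and for translated potentials when $\alpha>1/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

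In the van der Waals--Cahn--Hilliard description of a two-phase fluid, the pure phases are the zeros of a double-well potential. If the temperature varies through the container, these zeros depend on the position. If the interactions have long range, the gradient penalization is replaced by a double integral. The two effects together lead to the functional
\begin{equation}\label{e:F}
F_\ep(u):=\frac1{4\ep}\int_{\Omega\times\Omega}J_\ep(x-y)|u(x)-u(y)|^2\,dx\,dy+\frac1\ep\int_\Omega W(x,u(x))\,dx,
\end{equation}
where $\Omega\subset\R^m$, $J_\ep(h):=\ep^{-m}J(h/\ep)$, and $W(x,\cdot)$ vanishes at two points $z_1(x)<z_2(x)$. We ask how singular $J$, and how rough $z_1$ and $z_2$, can be in the passage to the limit $\ep\to0$.

\subsection{Previous contributions and relevant works}
For the local model, the sharp-interface limit with fixed wells is classical (cf.\ \cite{Mod}). Moving wells were treated by Bouchitt\'e \cite{Bou} in the scalar case and by Cristoferi and Gravina \cite{CG} in the vectorial case. The assumptions of \cite{CG} were recently weakened by Cristoferi, Deutsch, and Pignatelli \cite{CDP}.

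For \eqref{e:F} with $W$ independent of $x$, Alberti and Bellettini \cite{AB1,AB2} proved $\Gamma$-convergence to an anisotropic perimeter when $\int J(1+|h|)<\infty$. They also indicated $\int J(|h|\wedge|h|^2)<\infty$ as the natural condition. Savin and Valdinoci \cite{SV} studied fractional kernels. Caldwell \cite{Cal} reached the natural condition up to the additional assumption $\int_{|h|>1}J|h|\log|h|<\infty$, whose necessity he left open. Higher-order energies with fixed wells are studied in \cite{BP}.

The closest work to ours is that of Davoli and Tasso \cite[Theorems 2.7 and 2.8]{DT}. They prove that \eqref{e:F} $\Gamma$-converges to a surface energy $F_0$ if the wells are non-degenerate, if $z_1$, $z_2$, and $\partial_tW$ are $\alpha$-H\"older with $\alpha>1/2$, and if $J>0$ has finite first moment. They require in addition one of the following:
\begin{itemize}
\item $\|J\|_{L^1}=1$, and $t\mapsto t+\partial_tW(x,t)$ is invertible between the wells;
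\item $J$ is comparable to $|h|^{-m-\eta}$ near the origin, up to an integrable term, with $0<\eta<\alpha^2$.
\end{itemize}
These alternatives serve a H\"older selection theorem for optimal profiles. They exclude the singularity $|h|^{-m}$, which is left open in \cite{DT}, and the kernels $|h|^{-m-2s}$ with $s\in(1/2,1)$.

\subsection{Main results of the paper}
We work throughout under the natural condition on $J$. Theorem \ref{t:1} shows that, for a continuous potential, $F_\ep$ $\Gamma$-converges to $F_0$ if and only if each of the two pure phases can be approximated with vanishing energy. For quadratic wells it suffices that
\[
\|z_i(\cdot+k)-z_i\|_{L^2}^2=o(|k|)\qquad\text{as }k\to0,
\]
and within $C^{0,1/2}$ this condition is also necessary. On Lipschitz domains this contains the two $\Gamma$-convergence theorems of \cite{DT}, with neither alternative required. For constant wells it removes the logarithmic assumption of \cite{Cal}.

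Theorems \ref{t:2} and \ref{t:3} concern wells for which $F_0$ need not be the limit of $F_\ep$. For $C^{0,1/2}$ wells, every subsequential $\Gamma$-limit is $F_0$ plus a bulk term. For even potentials, such as $(t^2-a(x)^2)^2$ with any continuous $a>0$, the functionals $F_\ep-\inf F_\ep$ $\Gamma$-converge to $F_0$, although $\inf F_\ep$ may be unbounded.

\subsection{The Gamma-liminf analysis and the recovery sequences}
For the lower bound we truncate $u$ slightly inside the wells on small balls and apply the homogeneous theorem of \cite{AB2}. Related truncations of the kernel and frozen lower bounds for the potential occur in \cite{Cal,DT}. For the upper bound we use the signed-distance construction of \cite{Mod}, with convex combinations of finitely many Lipschitz, almost optimal profiles. No regularity of optimal profiles is needed.

\subsection{The splitting of the energy}
For rough wells we write $u=v_1+(v_2-v_1)\phi$, where $v_1$ and $v_2$ are ground states close to the wells. This turns $F_\ep$ into an energy with the fixed wells $0$ and $1$ and an external field. It is a two-phase version of the substitution of Lassoued and Mironescu \cite{LM}, and it uses the algebraic identity behind the ground state representation of non-local forms \cite{FLS}. Renormalization by the energy of local minimizers appears, for the local model with a forcing term, in \cite{DLN,DO}. Here the field can be large. We show that, up to terms absorbed by the surface energy, it is the difference of the energy densities of the two ground states.

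\subsection{Outline of the paper}
Section \ref{s:set} contains the assumptions and statements, and Section \ref{s:1d} treats the one-dimensional problem. Sections \ref{s:cpt}--\ref{s:inf} prove compactness, the upper bound, and the lower bound. Section \ref{s:split} establishes the splitting, and Section \ref{s:proofs} completes the proofs.

\section{Setting of the problem and main results}\label{s:set}

\subsection{Notation}
The set $\Omega\subset\R^m$, $m\ge1$, is bounded and open, with Lipschitz boundary. In particular, the $r$-neighbourhood of $\partial\Omega$ has measure at most $Cr$ for $r\le1$. The parameter $\ep$ is always small, and $\Gamma$-limits are taken in $L^1(\Omega)$. Constants $c,C>0$ do not depend on $\ep$. We fix an even mollifier $\rho\in C_c^\infty(B_1)$ and set $\rho_\ep:=\ep^{-m}\rho(\cdot/\ep)$.

We write $\D u:=u(x)-u(y)$. Unless indicated otherwise, double integrals are over $\Omega\times\Omega$, and $J_\ep$ stands in them for $J_\ep(x-y)$. We put
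\[
q(u,w)(x):=\frac14\int_\Omega J_\ep(x-y)\,\D u\,\D w\,dy,\qquad \E(u,w):=\int_\Omega q(u,w)\,dx,
\]
with $q(u):=q(u,u)$ and $\E(u):=\E(u,u)$. Pairs with $|x-y|\le\ep$ are called \emph{short}, and the other pairs \emph{long}. The contributions of the short pairs are denoted by $q^<$ and $\E^<$.

\subsection{Double-well potentials}
We always assume the first of the following conditions.
\begin{enumerate}[label=(H.\arabic*)]
\item\label{H1} $W\colon\overline\Omega\times\R\to[0,\infty)$ is continuous, and $W(x,t)=0$ if and only if $t\in\{z_1(x),z_2(x)\}$, where $z_1<z_2$ are continuous on $\overline\Omega$. Moreover, $W(x,t)\ge c|t|$ for $|t|\ge1/c$.
\item\label{H2} There are $\delta,\kappa>0$ such that $\kappa|t-z_i(x)|^2\le W(x,t)\le\kappa^{-1}|t-z_i(x)|^2$ whenever $|t-z_i(x)|\le\delta$.
\item\label{H3} On each interval $[z_i(x)-\delta,z_i(x)+\delta]$ the function $W(x,\cdot)$ is $C^1$, and $\partial_tW(x,t)-\partial_tW(x,s)\ge\kappa(t-s)$ for $s\le t$.
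\end{enumerate}
All three follow from the hypotheses of \cite{DT}.

Set $d:=z_2-z_1$. We extend the wells to bounded, uniformly continuous functions on $\R^m$. We fix for them a modulus of continuity $\omega$ which is bounded, concave, and positive on $(0,\infty)$. For $\alpha$-H\"older wells we take $\omega(r)=C(r\wedge1)^\alpha$. We write $\omega_\ep:=\omega(\ep)$ and note that $\omega(\ep|h|)\le\omega_\ep|h|$ for $|h|\ge1$.

A function $z\in C(\overline\Omega)$ \emph{satisfies} (N) if
\begin{equation}\tag{N}
\int_{\Omega\cap(\Omega-k)}|z(x+k)-z(x)|^2\,dx=o(|k|)\qquad\text{as }k\to0.
\end{equation}
This little Nikol'skii condition holds in $C^{0,\alpha}$ for $\alpha>1/2$. It also holds for every $z\in C(\overline\Omega)$ belonging to $H^{1/2}(\Omega)$ or to $BV(\Omega)$, so it does not imply any H\"older continuity. For the extended wells, put
\[
\Theta_i(r):=\frac1r\sup_{|k|\le r}\int_\Omega|z_i(x+k)-z_i(x)|^2\,dx.
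\]
The boundary layer contributes at most $C\omega(r)^2$ to $\Theta_i(r)$. Hence $z_i$ satisfies (N) if and only if $\Theta_i(0^+)=0$, and in that case $\Theta_i$ is bounded.

\subsection{Admissible kernels and the surface tension}
We always assume that $J\colon\R^m\to[0,\infty)$ is measurable and even, and that
\begin{equation}\tag{K}\label{K}
0<\int_{\R^m}J(h)\,(|h|\wedge|h|^2)\,dh<\infty.
\end{equation}
For $\xi\in\mathbb S^{m-1}$ let $J^\xi(t):=\int_{\xi^\perp}J(y+t\xi)\,dy$. As in \cite{DT}, the surface tension is
\[
\sigma(x,\xi):=\inf_\gamma\Big\{\frac14\int_{\R\times\R}J^\xi(t-t')|\gamma(t)-\gamma(t')|^2\,dt\,dt'+\int_\R W(x,\gamma(t))\,dt\Big\},
\]
the infimum being over measurable $\gamma$ with $\gamma(-\infty)=z_1(x)$ and $\gamma(+\infty)=z_2(x)$. Let $CP$ be the set of functions $u=z_1+d\one_E$ with $E\subset\Omega$ of finite perimeter in $\Omega$. We define
\[
F_0(u):=\int_{\Omega\cap\partial^*E}\sigma(x,\nu_E)\,d\HH\quad\text{for }u\in CP,\qquad F_0:=+\infty\quad\text{on }L^1(\Omega)\setminus CP.
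\]

\begin{remark}
The integrability in \eqref{K} cannot be weakened (cf.\ \cite{AB1}). For any profile $\gamma$, the function $\Delta(s):=\|\gamma(\cdot+s)-\gamma\|_{L^2}$ is subadditive, and $\Delta(s)^2\ge c|s|$ for large $|s|$. Hence $\Delta(s)^2\ge c(|s|\wedge s^2)$ for all $s$, and finiteness of $\sigma$ in the $m$ coordinate directions forces the integral in \eqref{K} to be finite.

Some regularity of $\partial\Omega$ is needed too, although none is stated in \cite{DT}. On a slit domain, $F_\ep$ charges jumps across the slit and $F_0$ does not.
\end{remark}

\subsection{Main results}

\begin{theorem}[$\Gamma$-limit with general kernels]\label{t:1}
Assume \ref{H1} and \eqref{K}.
\begin{enumerate}[(i)]
\item If $\ep\to0$ along a sequence and $F_\ep(u_\ep)\le C$, then a subsequence of $(u_\ep)$ converges in $L^1$ to an element of $CP$. If $u_\ep\to u$ in $L^1$, then $\liminf F_\ep(u_\ep)\ge F_0(u)$.
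\item Along any sequence $\ep\to0$, $F_\ep$ $\Gamma$-converges to $F_0$ if and only if
\begin{equation}\tag{G}\label{G}
\text{for $i=1,2$ there are $v_{i,\ep}\to z_i$ in $L^1(\Omega)$ with $F_\ep(v_{i,\ep})\to0$.}
\end{equation}
\item Assume also \ref{H2}. If both wells satisfy \textup{(N)}, then $F_\ep$ $\Gamma$-converges to $F_0$ as $\ep\to0$. The converse holds if $z_1,z_2\in C^{0,1/2}(\overline\Omega)$, and also if one of the functions $z_2\pm z_1$ satisfies \textup{(N)}.
\item There is a potential satisfying \ref{H1}--\ref{H3}, with $z_1\equiv0$ and $z_2\in C^{0,1/2}$, for which $(F_\ep)$ has no $\Gamma$-limit as $\ep\to0$, whatever the kernel satisfying \eqref{K}.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{G} holds with $v_{i,\ep}=z_i$, and without \ref{H2}, in two cases. For Lipschitz wells, $F_\ep(z_i)\le C\int J(h)(\ep|h|^2\wedge|h|)\,dh\to0$. If \textup{(N)} holds and $\int J|h|<\infty$, then $F_\ep(z_i)\le\int J(h)|h|\Theta_i(\ep|h|)\,dh\to0$.
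\end{remark}

\begin{definition}[Ground states]\label{d:gs}
Assume \ref{H1}--\ref{H3}, and let $\Lambda$ be the constant fixed in Lemma \ref{l:EL}. The ground state $v_{i,\ep}$ is the minimizer of $F_\ep$ on $\{v:|v-z_i|\le\Lambda\omega_\ep\text{ a.e.}\}$. Its energy density, extended by zero outside $\Omega$, is
\[
e_{i,\ep}:=\ep^{-1}\big(q(v_{i,\ep})+W(\cdot,v_{i,\ep})\big).
\]
We set $g_\ep:=\rho_\ep*(e_{2,\ep}-e_{1,\ep})$.
\end{definition}

The minimizer exists and is unique. Indeed, on this bounded closed convex subset of $L^2$ the functional is lower semicontinuous and strictly convex, and it is finite at $\rho_\ep*z_i$.

\begin{theorem}[Renormalized $\Gamma$-limit]\label{t:2}
Assume \ref{H1}--\ref{H3} and \eqref{K}. Suppose that $g_\ep\rightharpoonup g$ weakly in $L^1(\Omega)$ along a sequence $\ep\to0$. Along this sequence, $F_\ep-F_\ep(v_{1,\ep})$ $\Gamma$-converges to
\[
F_0(u)+\int_{\{u=z_2\}}g\,dx,
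\]
and sequences on which $F_\ep-F_\ep(v_{1,\ep})$ is bounded above are precompact in $L^1(\Omega)$.
\end{theorem}

The hypothesis on $g_\ep$ can be verified in the following situations.

\begin{theorem}[Critical and rougher wells]\label{t:3}
Assume \ref{H1}--\ref{H3} and \eqref{K}.
\begin{enumerate}[(i)]
\item Let $z_1,z_2\in C^{0,1/2}(\overline\Omega)$. Every sequence $\ep\to0$ has a subsequence along which $F_\ep$ $\Gamma$-converges to
\[
F_0(u)+\int_{\{u=z_1\}}g_1\,dx+\int_{\{u=z_2\}}g_2\,dx,
\]
where $0\le g_i\in L^\infty(\Omega)$ is the weak$^*$ limit of $\rho_\ep*e_{i,\ep}$.
\item Let $W(x,-t)=W(x,t)$, with wells that are merely continuous. Then $F_\ep-\inf F_\ep$ $\Gamma$-converges to $F_0$.
\item Let $W(x,t)=W_0(t-\zeta(x))$, where $W_0$ is $C^3$ near its zeros $\pm1$ and $W_0''(-1)=W_0''(1)$. If $\zeta\in C^{0,\alpha}(\overline\Omega)$ with $\alpha>1/3$, then $F_\ep-\inf F_\ep$ $\Gamma$-converges to $F_0$.
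\end{enumerate}
\end{theorem}

We do not claim that the exponent $1/3$ is optimal. When $(g_\ep)$ is not weakly precompact we do not identify a limit, but the expansion in Proposition \ref{p:split} remains valid.

\section{The 1D-problem}\label{s:1d}

Let $U(x,s):=W(x,z_1(x)+d(x)s)$ for $s\in[0,1]$. Let $X$ be the set of measurable $\gamma\colon\R\to[0,1]$ with $\gamma(-\infty)=0$ and $\gamma(+\infty)=1$. For a kernel $K$ put
\[
N^K_\xi(\gamma):=\frac14\int_{\R^m}K(h)\int_\R|\gamma(t+h\cdot\xi)-\gamma(t)|^2\,dt\,dh,
\]
and let
\[
f(x,\xi,\gamma):=d(x)^2N^J_\xi(\gamma)+\int_\R U(x,\gamma(t))\,dt.
\]
Truncating a profile between the wells lowers its energy, so $\sigma(x,\xi)=\inf_Xf(x,\xi,\cdot)$.

We use the following result, which is \cite[Theorems 2.4 and 3.3]{AB1} together with the lower bound of \cite[Theorem 1.4]{AB2}, after an affine change of the wells.

\begin{theorem}[Alberti--Bellettini]\label{t:AB}
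Let $K\ge0$ be even with $0<\int K(1+|h|)<\infty$. Let $V\in C([0,1])$ vanish at $0$ and $1$ and be positive in between. Then
\[
\tau(\xi):=\inf_{\gamma\in X}\Big\{N^K_\xi(\gamma)+\int_\R V(\gamma)\,dt\Big\}
\]
is attained by a non-decreasing profile. If $B$ is a ball, $E$ has finite perimeter in $B$, and $\psi_\ep\colon B\to[0,1]$ converge to $\one_E$ in $L^1(B)$, then
\[
\liminf_{\ep\to0}\Big(\frac1{4\ep}\iint_{B\times B}K_\ep|\D\psi_\ep|^2+\frac1\ep\int_BV(\psi_\ep)\Big)\ge\int_{B\cap\partial^*E}\tau(\nu_E)\,d\HH.
\]
\end{theorem}

Let $\mathcal P$ be the convex set of Lipschitz profiles in $X$ which are constant near $-\infty$ and near $+\infty$.

\begin{lemma}\label{l:prof}
For $\gamma_1,\dots,\gamma_n\in\mathcal P$, the function $f(x,\xi,\sum_k\theta_k\gamma_k)$ is finite and continuous in $(x,\xi,\theta)$, where $\theta$ ranges over the unit simplex. Moreover, there is a sequence $(\gamma_k)\subset\mathcal P$ such that $\sigma_n:=\min_{k\le n}f(\cdot,\cdot,\gamma_k)$ decreases pointwise to $\sigma$.
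\end{lemma}

\begin{proof}
For $\gamma\in\mathcal P$ we have $\int|\gamma(t+s)-\gamma(t)|^2dt\le C(|s|\wedge s^2)$. The first assertion follows from \eqref{K} and dominated convergence.

Let $\gamma\in X$ with $f(x,\xi,\gamma)<\infty$. Let $\zeta_R(t):=0\vee(t-R)\wedge1$ and $w:=\zeta_R(1-\gamma)$. For $t<t'$,
\[
|w(t')-w(t)|\le|\zeta_R(t')-\zeta_R(t)|\sup_{(R,\infty)}(1-\gamma)+\one_{\{t>R\}}|\gamma(t')-\gamma(t)|.
\]
Hence $N^J_\xi(w)\to0$ as $R\to\infty$. The profile $\gamma+w$ equals $\gamma$ for $t\le R$ and $1$ for $t\ge R+1$, and its potential energy on $(R,R+1)$ tends to $0$. So $\limsup_Rf(x,\xi,\gamma+w)\le f(x,\xi,\gamma)$.

We argue in the same way at $-\infty$, and then mollify. Mollification does not increase the convex, translation-invariant functional $N^J_\xi$, and the potential term converges by dominated convergence. Thus $\sigma=\inf_{\gamma\in\mathcal P}f(\cdot,\cdot,\gamma)$. On a separable metric space, the infimum of a family of continuous functions equals that of a countable subfamily. This gives the sequence $(\gamma_k)$.
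\end{proof}

For $x_0\in\Omega$ and small $\eta>0$, let $\tau_{x_0,\eta}$ be the surface tension of Theorem \ref{t:AB} for
\begin{equation}\label{e:frozen}
\begin{split}
K&:=(1-2\eta)^3d(x_0)^2J\,\one_{\{|h|>\eta\}},\\
V(s)&:=\min\big\{(1-\eta)\,U(x_0,\eta+(1-2\eta)s),\ s(1-s)/\eta\big\}.
\end{split}
\end{equation}

\begin{lemma}\label{l:frozen}
If $x_n\to x\in\Omega$ and $\eta_n\to0$, then $\liminf_n\tau_{x_n,\eta_n}(\xi)\ge\sigma(x,\xi)$ for every $\xi$.
\end{lemma}

\begin{proof}
We may assume that the lower limit is a finite limit. Take non-decreasing minimizers $\gamma_n$, translated so that $\gamma_n\le1/2$ on $(-\infty,0)$ and $\gamma_n\ge1/2$ on $(0,\infty)$. By Helly's theorem, a subsequence converges pointwise to a non-decreasing $\gamma$.

The kernels in \eqref{e:frozen} converge a.e.\ to $d(x)^2J$, and the potentials converge to $U(x,\cdot)$ locally uniformly in $(0,1)$. By Fatou's lemma, $f(x,\xi,\gamma)\le\lim_n\tau_{x_n,\eta_n}(\xi)<\infty$. In particular, the limits $\gamma(-\infty)\le1/2\le\gamma(+\infty)$ are zeros of $U(x,\cdot)$. Hence $\gamma\in X$, and the claim follows.
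\end{proof}

\section{Compactness}\label{s:cpt}

Fix $R_0$ such that $K^0:=(J\wedge1)\one_{B_{R_0}}$ is not a.e.\ zero. As in \cite[Theorem 3.1]{AB2}, we convolve the kernel with itself. The function $K^0*K^0$ is continuous and positive at the origin, so it is at least $c$ on some ball $\overline B_{r_0}$. Suppose that $\Delta\ge0$ and
\[
\Delta(k)\le2\Delta(h)+2\Delta(k-h)+a\qquad\text{for }|k|\le r_0,\ |h|\le R_0.
\]
Integrating against $K^0(h)K^0(k-h)\,dh$ gives
\begin{equation}\label{e:conv}
\sup_{|k|\le r_0}\Delta(k)\le C\Big(\int_{\R^m}K^0\Delta\,dh+a\Big).
\end{equation}

For a measurable set $A\subset\Omega$ define
\[
P_\ep(A):=1+\frac1\ep\iint K^0_\ep\,|\D\one_A|.
\]

\begin{lemma}\label{l:sets}
For all $k\in\R^m$ we have $|A\triangle(A+k)|\le C(\ep+|k|)P_\ep(A)$. The function $\chi:=\rho_\ep*\one_A$ satisfies
\[
\|\chi-\one_A\|_{L^1(\R^m)}\le C\ep P_\ep(A),\qquad\|\nabla\chi\|_{L^1(\R^m)}\le CP_\ep(A).
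\]
If $P_\ep(A_\ep)\le C$ along a sequence $\ep\to0$, then a subsequence of $(A_\ep)$ converges in measure to a set of finite perimeter.
\end{lemma}

\begin{proof}
The function $\Delta(h):=|A\triangle(A+\ep h)|$ is subadditive. Pairs with exactly one point outside $\Omega$ lie within $R_0\ep$ of $\partial\Omega$, so $\int K^0\Delta\le C\ep P_\ep(A)$. Now \eqref{e:conv} and subadditivity give the first estimate. The bounds on $\chi$ follow because $\int\rho=1$ and $\int\nabla\rho=0$. The last assertion follows from compactness in $BV$.
\end{proof}

For $u\in L^1(\Omega)$ set $A(u):=\{u>(z_1+z_2)/2\}$ and $u^*:=z_1+d\one_{A(u)}$. Thus $u^*(x)$ is the well nearest to $u(x)$.

\begin{proposition}\label{p:cpt}
If $F_\ep(u_\ep)\le C$ along a sequence $\ep\to0$, then a subsequence of $(u_\ep)$ converges in $L^1$ to an element of $CP$.
\end{proposition}

\begin{proof}
By \ref{H1}, for every $\eta>0$ we have $|u-u^*|\le\eta+C_\eta W(x,u)$. Hence $u_\ep-u_\ep^*\to0$ in $L^1$. With $d_0:=\min_{\overline\Omega}d$, the set $S_\ep:=\{|u_\ep-u_\ep^*|>d_0/4\}$ has measure at most $C\ep$.

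If $x,y\notin S_\ep$, $|x-y|\le R_0\ep$, and exactly one of the two points lies in $A(u_\ep)$, then $|\D u_\ep|\ge d_0/4$. Therefore $P_\ep(A(u_\ep))\le C$, and Lemma \ref{l:sets} applies.
\end{proof}

We also record a truncation estimate. Fix $M>\max_{\overline\Omega}(|z_1|\vee|z_2|)$ and let $T_Mu:=(-M)\vee u\wedge M$. Since $W\ge c$ for $|t|\ge M$,
\begin{equation}\label{e:TM}
F_\ep(T_Mu)\le CF_\ep(u).
\end{equation}

\section{$\Gamma$-limsup upper bound}\label{s:sup}

For $\phi\colon\Omega\to[0,1]$ let
\[
I_\ep(\phi):=\frac1{4\ep}\iint J_\ep\,d(x)^2|\D\phi|^2+\frac1\ep\int_\Omega U(x,\phi)\,dx.
\]

\begin{proposition}[Transition layers]\label{p:layer}
Let $u=z_1+d\one_E\in CP$ and $\eta>0$. There are $R>0$ and a bounded smooth open set $E'\subset\R^m$, with $|\Omega\cap(E\triangle E')|\le\eta$, having the following property. Let $\mathsf r$ be the signed distance from $\partial E'$, positive in $E'$. For every choice of numbers $s_\ep\to0$ there are Lipschitz functions $\phi_\ep\colon\R^m\to[0,1]$ such that
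\begin{enumerate}[(a)]
\item $\phi_\ep=0$ where $\mathsf r\le s_\ep-R\ep$, and $\phi_\ep=1$ where $\mathsf r\ge s_\ep+R\ep$;
\item $\int_{\R^m}|\phi_\ep(x+\ep h)-\phi_\ep(x)|^2\,dx\le C\ep(|h|\wedge|h|^2)$ for all $h$;
\item $\limsup I_\ep(\phi_\ep)\le F_0(u)+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: choice of the interface and of the profiles.} By Lemma \ref{l:prof} and dominated convergence, there is $n$ with $\int_{\Omega\cap\partial^*E}\sigma_n(x,\nu_E)\,d\HH<F_0(u)+\eta$.

Since $\Omega$ is Lipschitz, there are bounded smooth open sets $E_j$ converging to $E$ in measure in $\Omega$, with $\HH(\partial E_j\cap\overline\Omega)\to\HH(\partial^*E\cap\Omega)$; see \cite[Remark 3.43]{AFP}. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, we can take for $E'$ one of these sets, with
\[
\int_\Sigma\sigma_n(y,\nu(y))\,d\HH<F_0(u)+\eta.
\]
Here $\Sigma:=\partial E'\cap\overline\Omega$, and $\nu$ is the inner normal.

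Choose a Borel map from $\Sigma$ to the vertices of the unit simplex which selects an index attaining the minimum in $\sigma_n(y,\nu(y))$. Approximate it in $L^1(\Sigma;\HH)$ by Lipschitz maps from $\R^m$ into the simplex. By Lemma \ref{l:prof}, for one such map $\theta$ the function $\Phi(x,t):=\sum_{k\le n}\theta_k(x)\gamma_k(t)$ satisfies
\begin{equation}\label{e:Phi}
\int_\Sigma f(y,\nu(y),\Phi(y,\cdot))\,d\HH<F_0(u)+\eta.
\end{equation}

\textbf{Step 2: the layer.} Let $R$ be such that $\gamma_1,\dots,\gamma_n$ are constant on $(-\infty,-R]$ and on $[R,\infty)$. Set
\[
\phi_\ep(x):=\Phi\big(x,(\mathsf r(x)-s_\ep)/\ep\big).
\]
Then (a) holds. Moreover $|\nabla\phi_\ep|\le C/\ep$, and $\nabla\phi_\ep$ vanishes outside a set of measure $C\ep$. Thus $\phi_\ep(\cdot+\ep h)-\phi_\ep$ is bounded by $C(1\wedge|h|)$ in $L^\infty$ and by $C\ep|h|$ in $L^1$. This gives (b).

Fix $h$. The difference $\phi_\ep(x+\ep h)-\phi_\ep(x)$ vanishes unless $x=y+(s_\ep+\ep t)\nu(y)$ with $y\in\partial E'$ and $|t|\le R+|h|$. In these coordinates $dx=\ep(1+o(1))\,dt\,d\HH(y)$. Since $\mathsf r$ is $C^1$ near $\partial E'$,
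\[
\phi_\ep(x)\to\Phi(y,t),\qquad\phi_\ep(x+\ep h)\to\Phi(y,t+h\cdot\nu(y)).
\]
If $y\notin\Sigma$, then eventually $x\notin\Omega$. Hence
\begin{multline*}
\limsup_{\ep\to0}\frac1\ep\int_\Omega d^2|\phi_\ep(x+\ep h)-\phi_\ep(x)|^2dx\\
\le\int_\Sigma d(y)^2\int_\R|\Phi(y,t+h\cdot\nu(y))-\Phi(y,t)|^2\,dt\,d\HH.
\end{multline*}
By (b) and \eqref{K}, the reverse Fatou lemma allows us to integrate this inequality against $J(h)\,dh/4$. The potential term is treated in the same coordinates. Together with \eqref{e:Phi}, this proves (c).
\end{proof}

\begin{proposition}[Recovery sequences]\label{p:rec}
If \eqref{G} holds, then $\Gamma\text{-}\limsup F_\ep\le F_0$.
\end{proposition}

\begin{proof}
Write $v_i$ for the functions in \eqref{G}. By \eqref{e:TM} we may assume $|v_i|\le M$. Fix $u\in CP$ and $\eta>0$, and take $E'$ from Proposition \ref{p:layer}. Let
\[
\beta_\ep:=|v_1-z_1|+|v_2-z_2|,\qquad\lambda_\ep:=(\ep+\|\beta_\ep\|_{L^1})^{1/3}.
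\]
By Fubini's theorem there is $s_\ep\in(0,\lambda_\ep)$ such that
\begin{equation}\label{e:shift}
\frac1\ep\int_{\Omega\cap\{|\mathsf r-s_\ep|\le\ep/\lambda_\ep\}}\beta_\ep\,dx\le2\lambda_\ep\to0.
\end{equation}
With the corresponding $\phi_\ep$, set $u_\ep:=(1-\phi_\ep)v_1+\phi_\ep v_2$. Then $u_\ep\to z_1+d\one_{E'}$ in $L^1(\Omega)$, and
\[
\D u_\ep=(1-\phi_\ep(y))\D v_1+\phi_\ep(y)\D v_2+(v_2-v_1)(x)\,\D\phi_\ep.
\]
Since $\E(v_i)=o(\ep)$ and $\E(\phi_\ep)\le C\ep$, the triangle inequality gives
\[
\frac{\E(u_\ep)}\ep\le\frac1{4\ep}\iint J_\ep\big(d(x)^2+C\beta_\ep(x)\big)|\D\phi_\ep|^2+o(1).
\]
For each $h$, (a) and \eqref{e:shift} give $\ep^{-1}\int_\Omega\beta_\ep|\phi_\ep(x+\ep h)-\phi_\ep(x)|^2dx\to0$. By (b) and dominated convergence, the term containing $\beta_\ep$ tends to $0$.

Outside the layer $\{|\mathsf r-s_\ep|\le R\ep\}$ we have $u_\ep\in\{v_1,v_2\}$, so the potential energy there tends to $0$. The layer has measure at most $C\ep$. On it, uniform continuity gives $W(x,u_\ep)\le U(x,\phi_\ep)+\eta'+C_{\eta'}\beta_\ep$ for every $\eta'>0$. Using \eqref{e:shift} again, we obtain
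\[
\limsup F_\ep(u_\ep)\le\limsup I_\ep(\phi_\ep)\le F_0(u)+\eta.
\]
Let $\eta\to0$ and use the lower semicontinuity of the $\Gamma$-limsup.
\end{proof}

\section{The $\Gamma$-liminf inequality}\label{s:inf}

Together with $F_\ep$ we treat functionals of the form
\begin{equation}\label{e:Gep}
G_\ep(\phi):=\frac1{4\ep}\iint J_\ep\,d_\ep(x)d_\ep(y)|\D\phi|^2+\frac1\ep\int_\Omega U_\ep(x,\phi)\,dx,\qquad\phi\colon\Omega\to[0,1],
\end{equation}
where $d_\ep\to d$ uniformly and $0\le U_\ep\to U$ uniformly.

\begin{proposition}\label{p:inf}
Let $u=z_1+d\one_E\in CP$. If $u_\ep\to u$ in $L^1$, then $\liminf F_\ep(u_\ep)\ge F_0(u)$. If $\phi_\ep\to\one_E$ in $L^1$, then $\liminf G_\ep(\phi_\ep)\ge F_0(u)$.
\end{proposition}

\begin{proof}
In either case we may assume that the energies converge to a finite limit. We may also assume that their densities with respect to $x$ converge weakly$^*$ to a measure $\mu$ on $\Omega$. Let $\vartheta$ be the density of the absolutely continuous part of $\mu$ with respect to the restriction of $\HH$ to $\Omega\cap\partial^*E$. It suffices to prove $\vartheta\ge\sigma(\cdot,\nu_E)$ almost everywhere.

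Fix $x_0\in\Omega$ and a small $\eta>0$. In the first case define $\phi_\ep:=(u_\ep-z_1(x_0))/d(x_0)$. In both cases put
\[
\psi_\ep:=0\vee\frac{\phi_\ep-\eta}{1-2\eta}\wedge1.
\]
The function $U(x_0,\cdot)$ has a positive minimum on $[\eta,1-\eta]$. So we can choose a ball $B\subset\Omega$, centred at $x_0$ and of radius less than $\eta$, such that for $x,y\in B$, $s\in[\eta,1-\eta]$, and small $\ep$:
\begin{itemize}
\item in the first case, $|z_i(x)-z_i(x_0)|\le\eta d(x_0)$ and $W(x,z_1(x_0)+d(x_0)s)\ge(1-\eta)U(x_0,s)$;
\item in the second case, $d_\ep(x)d_\ep(y)\ge(1-2\eta)d(x_0)^2$ and $U_\ep(x,s)\ge(1-\eta)U(x_0,s)$.
\end{itemize}
Then $\psi_\ep\to\one_E$ in $L^1(B)$. Let $K,V$ be as in \eqref{e:frozen}. We have $(1-2\eta)|\D\psi_\ep|\le|\D\phi_\ep|$, and $V(\psi_\ep)=0$ unless $\eta<\phi_\ep<1-\eta$. Hence the energy in any ball $B'\Subset B$ is at least
\[
\frac1{4\ep}\iint_{B'\times B'}K_\ep|\D\psi_\ep|^2+\frac1\ep\int_{B'}V(\psi_\ep).
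\]
Theorem \ref{t:AB} gives $\mu(\overline{B'})\ge\int_{B'\cap\partial^*E}\tau_{x_0,\eta}(\nu_E)\,d\HH$. Differentiating, we get $\vartheta\ge\tau_{x_0,\eta}(\nu_E)$ a.e.\ on $B\cap\partial^*E$.

For each large $n$, cover $\Omega$ by countably many such balls with $\eta=1/n$. For $\HH$-a.e.\ $x\in\Omega\cap\partial^*E$ we obtain points $x_n\to x$ with $\vartheta(x)\ge\tau_{x_n,1/n}(\nu_E(x))$. Lemma \ref{l:frozen} concludes the proof.
\end{proof}

\section{Ground states and splitting of the energy}\label{s:split}

In this section we assume \ref{H1}--\ref{H3} and write $v_i$ for the ground states. The functions $b_i:=\rho_\ep*z_i$ satisfy
\begin{equation}\label{e:b}
|b_i-z_i|\le\omega_\ep,\qquad\ep|\nabla b_i|+\ep^2|\nabla^2b_i|\le C\omega_\ep,\qquad|\D b_i|\le\omega(|x-y|).
\end{equation}
Put $p_i:=\partial_tW(\cdot,v_i)$. By convexity and \ref{H2},
\[
|s\,\partial_tW(x,z_i+s)|\le W(x,z_i+2s)\le4s^2/\kappa\qquad\text{for }|s|\le\delta/2.
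\]
Once $\Lambda$ is fixed, we therefore have
\begin{equation}\label{e:v}
|p_i|\le C\omega_\ep,\qquad|\D v_i|\le C\omega(|x-y|)\quad\text{on long pairs}.
\end{equation}

Let $\mathcal B$ be the algebra of bounded functions $w$ on $\Omega$ with $\E(w)<\infty$. It contains the Lipschitz functions and is stable under composition with them. For $w\in\mathcal B$ define
\[
\ell_i(w):=2\E(v_i,w)+\int_\Omega p_iw\,dx.
\]
By minimality, $\ell_i(w)\ge0$ whenever $v_i+tw$ satisfies the constraint for all small $t>0$. We call such a direction $w$ \emph{admissible}.

\subsection{Estimates for the ground states}
The constraint may be active near $\partial\Omega$. The next lemma shows that its effect is negligible.

\begin{lemma}\label{l:EL}
There is $\Lambda\ge8$, independent of $\ep$, such that $|\ell_i(w)|\le C\ep\omega_\ep\|w\|_\infty$ for all $w\in\mathcal B$.
\end{lemma}

\begin{proof}
We drop the index $i$.

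\textbf{Step 1.} We claim that, for $\psi\in\mathcal B$ with $0\le\psi\le1$,
\begin{equation}\label{e:claim}
|2\E(b,\psi)|\le C_0\,\omega_\ep\Big(\int_\Omega\psi+\E(\psi)+\ep\Big),
\end{equation}
where $C_0$ does not involve $\Lambda$. The long pairs contribute at most $\omega_\ep\int_{|h|>1}J|h|\,dh\int\psi$.

For the short pairs, take a $1/\ep$-Lipschitz function $\zeta$ with values in $[0,1]$, equal to $1$ within distance $\ep$ of $\partial\Omega$ and to $0$ beyond distance $2\ep$. Since $J$ is even,
\[
2\E^<(b,(1-\zeta)\psi)=\frac12\int_\Omega(1-\zeta)\psi\int_{B_1}J(h)\big(2b(x)-b(x+\ep h)-b(x-\ep h)\big)\,dh\,dx.
\]
To justify this identity, remove a small ball around $h=0$ and pass to the limit. By \eqref{e:b}, the right-hand side has modulus at most $C\omega_\ep\int\psi$.

On short pairs, $\D(\zeta\psi)$ vanishes unless $x$ is within $3\ep$ of $\partial\Omega$, and
\[
|\D b\,\D(\zeta\psi)|\le C\omega_\ep\big(|\D\psi|^2+|x-y|^2/\ep^2\big).
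\]
Thus $|\E^<(b,\zeta\psi)|\le C\omega_\ep(\E(\psi)+\ep)$, which proves \eqref{e:claim}.

\textbf{Step 2.} Set $\Lambda:=\max\{8,2C_0,8C_0/\kappa\}$, $\beta:=\Lambda\omega_\ep$, and
\[
\psi^\pm:=0\vee\big(\pm4(v-b)/\beta-1\big)\wedge1.
\]
Where $\psi^\pm>0$ we have $\pm(v-z)\ge\beta/8$, hence $\pm p\ge\kappa\beta/8$. Also $\pm\D(v-b)\,\D\psi^\pm\ge\frac\beta4|\D\psi^\pm|^2$. By \eqref{e:claim},
\[
\pm\ell(\psi^\pm)\ge\frac\beta2\E(\psi^\pm)+\frac{\kappa\beta}8\int_\Omega\psi^\pm-|2\E(b,\psi^\pm)|\ge-C_0\ep\omega_\ep.
\]
Let $w\in\mathcal B$ with $|w|\le1$. The function $w-\psi^++\psi^-$ is non-positive where $v-z\ge5\beta/8$, and non-negative where $v-z\le-5\beta/8$. It is therefore admissible, and
\[
\ell(w)\ge\ell(\psi^+)-\ell(\psi^-)\ge-2C_0\ep\omega_\ep.
\]
Apply this also to $-w$.
\end{proof}

\begin{lemma}\label{l:cacc}
For every ball $B\subset\R^m$ of radius $\sqrt m\,\ep$ we have $\int_{\Omega\cap B}q^<(v_i)\,dx\le C\omega_\ep^2\ep^m$.
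\end{lemma}

\begin{proof}
Drop the index $i$. Let $\zeta:=(1-\dist(\cdot,B)/\ep)_+$ and $w:=v-b$, so that $|w|\le C\omega_\ep$. The direction $-w\zeta^2$ is admissible, hence $\ell(w\zeta^2)\le0$. By \eqref{e:v}, the potential term and the long pairs in $\ell(w\zeta^2)$ are $O(\omega_\ep^2\ep^m)$. So $\E^<(v,w\zeta^2)\le C\omega_\ep^2\ep^m$.

With $a:=(\zeta(x)^2+\zeta(y)^2)/2$ we have
\[
\D(w\zeta^2)=a(\D v-\D b)+\tfrac12(w(x)+w(y))(\zeta(x)+\zeta(y))\D\zeta.
\]
Young's inequality gives
\[
\D v\,\D(w\zeta^2)\ge\tfrac12a|\D v|^2-a|\D b|^2-C\omega_\ep^2|\D\zeta|^2.
\]
Integrate over the short pairs. By \eqref{e:b} and \eqref{K}, the last two terms contribute $O(\omega_\ep^2\ep^m)$. The first contributes $\frac12\int\zeta^2q^<(v)$.
\end{proof}

\subsection{The splitting}
We first reduce to functions lying between the ground states.

\begin{lemma}\label{l:trunc}
For $u\in L^1(\Omega)$, the function $\bar u:=v_1\vee u\wedge v_2$ satisfies
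\[
F_\ep(u)\ge F_\ep(\bar u)+\frac c\ep\int_\Omega|u-\bar u|\wedge|u-\bar u|^2\,dx-C\omega_\ep.
\]
\end{lemma}

\begin{proof}
Assume $F_\ep(u)<\infty$ and take $M>\max(|z_1|\vee|z_2|)+\delta$. Write $T_Mu=\bar u-w_1+w_2$, with $w_1:=(v_1-T_Mu)_+$ and $w_2:=(T_Mu-v_2)_+$ in $\mathcal B$.

If two non-negative functions have zero product, their pairing under $\E$ is non-positive. Thus $\E(\bar u-v_1,w_1)\le0$ and $\E(v_2-\bar u,w_2)\le0$. With Lemma \ref{l:EL} this gives
\begin{align*}
\E(u)\ge\E(T_Mu)&\ge\E(\bar u)+2\E(v_2,w_2)-2\E(v_1,w_1)\\
&\ge\E(\bar u)+\int_\Omega(p_1w_1-p_2w_2)\,dx-C\ep\omega_\ep.
\end{align*}
On $\{u<v_1\}$ we have
\[
W(x,u)-W(x,v_1)+p_1w_1\ge c\big(|u-v_1|\wedge|u-v_1|^2\big).
\]
If $u\ge z_1-\delta$, this follows from \ref{H3}. Otherwise $W(x,u)\ge c(1+|u|)$, while $W(x,v_1)$ and $p_1w_1$ tend to $0$ uniformly. The set $\{u>v_2\}$ is treated symmetrically.
\end{proof}

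Set $d_\ep:=v_2-v_1$ and, for $s\in[0,1]$,
\begin{align*}
V_\ep(x,s)&:=W(x,v_1+d_\ep s)-W(x,v_1)-\tfrac12d_\ep\big(p_1(2s-s^2)+p_2s^2\big),\\
H_\ep(x)&:=V_\ep(x,1),\\
U_\ep(x,s)&:=V_\ep(x,s)-H_\ep(x)\one_{\{s>1/2\}}.
\end{align*}
Then $|H_\ep|\le C\omega_\ep$, and $d_\ep\to d$ and $U_\ep\to U$ uniformly. Moreover,
\begin{equation}\label{e:U}
U_\ep(x,0)=U_\ep(x,1)=0,\qquad U_\ep(x,s)\ge c\dist(s,\{0,1\})^2.
\end{equation}
Indeed,
\[
\partial_sV_\ep=d_\ep\big(\partial_tW(x,v_1+d_\ep s)-(1-s)p_1-sp_2\big)
\]
near $s=0$ and near $s=1$. By \ref{H3} and $|p_2-p_1|\le C\omega_\ep$, there is a fixed $s_0\in(0,1/2)$ such that this derivative is at least $cs$ on $[0,s_0]$ and at most $-c(1-s)$ on $[1-s_0,1]$. On $[s_0,1-s_0]$ we use the uniform convergence to $U>0$.

From now on, $G_\ep$ is the functional \eqref{e:Gep} with these $d_\ep$ and $U_\ep$.

\begin{lemma}\label{l:field}
Uniformly over measurable sets $A\subset\Omega$,
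\[
\Big|\frac1\ep\int_AH_\ep\,dx-\int_Ag_\ep\,dx\Big|\le o(1)\,P_\ep(A).
\]
\end{lemma}

\begin{proof}
Let $\chi:=\rho_\ep*\one_A$ and $P:=P_\ep(A)$. By Lemma \ref{l:sets}, replacing $\int_AH_\ep$ by $\int_\Omega H_\ep\chi$ costs at most $C\ep\omega_\ep P$. By Lemma \ref{l:EL},
\[
\int_\Omega H_\ep\chi=\int_\Omega\big(W(x,v_2)-W(x,v_1)\big)\chi+\E(v_1+v_2,d_\ep\chi)+O(\ep\omega_\ep).
\]
We have $\D(d_\ep\chi)=\chi(x)\D d_\ep+d_\ep(y)\D\chi$ and $\D(v_1+v_2)\D d_\ep=|\D v_2|^2-|\D v_1|^2$. Since $\rho$ is even, $\int_\Omega(e_{2,\ep}-e_{1,\ep})\chi=\int_Ag_\ep$. Therefore
\[
\int_\Omega H_\ep\chi=\ep\int_Ag_\ep+\frac14\iint J_\ep\,d_\ep(y)\,\D(v_1+v_2)\,\D\chi+O(\ep\omega_\ep).
\]
It remains to bound the double integral by $o(\ep)P$.

By \eqref{e:v}, the long pairs contribute at most
\[
C\ep\|\nabla\chi\|_{L^1}\int_{|h|>1}J(h)|h|\,\omega(\ep|h|)\,dh=o(\ep)P,
\]
where we used Lemma \ref{l:sets} and dominated convergence.

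For the short pairs, tile $\R^m$ by cubes $Q$ of side $\ep$. Let $3Q$ and $5Q$ be the concentric dilates, and put $M_Q:=\ep\sup_{3Q}|\nabla\chi|$. Since $\int\nabla\rho=0$,
\[
M_Q\le C\ep^{-2m}\iint_{5Q\times5Q}|\D\one_A|.
\]
Lemma \ref{l:sets} then gives $\sum_Q\ep^mM_Q\le C\ep P$. On short pairs with $x\in Q$ we have $|\D\chi|\le M_Q|x-y|/\ep$. By the Cauchy--Schwarz inequality and Lemma \ref{l:cacc}, these pairs contribute at most $C\omega_\ep\ep^mM_Q$. The sum over $Q$ is at most $C\ep\omega_\ep P$.
\end{proof}

The next expansion holds for arbitrary continuous wells, with no assumption on $g_\ep$.

\begin{proposition}[Splitting]\label{p:split}
Let $\phi\colon\Omega\to[0,1]$ belong to $\mathcal B$, and let $A:=\{\phi>1/2\}$. Then $P_\ep(A)\le C(1+G_\ep(\phi))$, and
\[
F_\ep(v_1+d_\ep\phi)-F_\ep(v_1)=G_\ep(\phi)+\int_Ag_\ep\,dx+o(1)\big(1+G_\ep(\phi)\big),
\]
where $o(1)$ is uniform in $\phi$.
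\end{proposition}

\begin{proof}
By \eqref{e:U}, the set $S:=\{1/4<\phi<3/4\}$ has measure at most $C\ep G_\ep(\phi)$. For $x,y\notin S$ we have $|\D\one_A|\le4|\D\phi|^2$. This proves the bound on $P_\ep(A)$.

The identity $|\D(d_\ep\phi)|^2=d_\ep(x)d_\ep(y)|\D\phi|^2+\D d_\ep\,\D(d_\ep\phi^2)$ yields
\begin{multline*}
\E(v_1+d_\ep\phi)=\E(v_1)+\frac14\iint J_\ep\,d_\ep(x)d_\ep(y)|\D\phi|^2\\
+\E\big(v_1,d_\ep(2\phi-\phi^2)\big)+\E(v_2,d_\ep\phi^2).
\end{multline*}
Apply Lemma \ref{l:EL} to the last two terms and add the potential energy. By the definitions of $V_\ep$ and $U_\ep$,
\[
F_\ep(v_1+d_\ep\phi)-F_\ep(v_1)=G_\ep(\phi)+\frac1\ep\int_AH_\ep\,dx+O(\omega_\ep).
\]
Lemma \ref{l:field} concludes the proof.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:1}]
Part (i) follows from Propositions \ref{p:cpt} and \ref{p:inf}. In (ii), sufficiency is (i) together with Proposition \ref{p:rec}. Necessity holds because $F_0(z_i)=0$.

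\textbf{Step 1: sufficiency in (iii).} Let $b_i:=\rho_\ep*z_i$. Jensen's inequality gives
\[
\int_\Omega|b_i-z_i|^2\le\ep\Theta_i(\ep),\qquad\ep^2\int_{\Omega+B_\ep}|\nabla b_i|^2\le C\ep\big(\Theta_i(\ep)+\omega_\ep^2\big).
\]
The second bound controls the short pairs. For $|h|>1$, the first gives
\[
\int_{\Omega\cap(\Omega-\ep h)}|b_i(x+\ep h)-b_i(x)|^2\,dx\le6\ep\Theta_i(\ep)+3\ep|h|\Theta_i(\ep|h|).
\]
By \ref{H2} and \eqref{K},
\begin{equation}\label{e:Fb}
F_\ep(b_i)\le C\Big(\Theta_i(\ep)+\omega_\ep^2+\int_{|h|>1}J(h)|h|\,\Theta_i(\ep|h|)\,dh\Big).
\end{equation}
Under (N), the right-hand side tends to $0$ by dominated convergence. So \eqref{G} holds.

\textbf{Step 2: necessity in (iii).} Let $u_\ep\to z_1$ in $L^1$ with $F_\ep(u_\ep)\to0$. By \eqref{e:TM} we may assume $|u_\ep|\le M$. The sets $A_\ep:=A(u_\ep)$ satisfy $|A_\ep|\to0$. By \ref{H2}, $\|u_\ep-u_\ep^*\|_{L^2}^2\le C\ep F_\ep(u_\ep)$. Hence
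\begin{equation}\label{e:star}
\iint K^0_\ep|\D u_\ep^*|^2\le C\ep F_\ep(u_\ep)=o(\ep).
\end{equation}
For $|x-y|\le R_0\ep$ we have $|\D u_\ep^*|\ge|\D z_1|$, unless both points lie in $A_\ep$. In that case $\D u_\ep^*=\D z_2$.

If $z_1\in C^{0,1/2}$, then $\iint_{A_\ep\times A_\ep}K^0_\ep|\D z_1|^2\le C\ep|A_\ep|=o(\ep)$. If $z_2\pm z_1$ satisfies (N), the same integral is $o(\ep)$ by \eqref{e:star} and the inequality $|\D z_1|^2\le2|\D z_2|^2+2|\D(z_2\pm z_1)|^2$. In both cases,
\[
\iint K^0_\ep|\D z_1|^2=o(\ep).
\]
Let $\Delta(h):=\int_\Omega|z_1(x+\ep h)-z_1(x)|^2dx$. For bounded $h$, boundary layers of width $C\ep$ contribute $O(\ep\omega_\ep^2)$ to such integrals. Therefore $\int K^0\Delta=o(\ep)$, and $\Delta(k)\le2\Delta(h)+2\Delta(k-h)+o(\ep)$ uniformly for $|k|\le r_0$ and $|h|\le R_0$. By \eqref{e:conv}, $\Theta_1(r_0\ep)\to0$, so $z_1$ satisfies (N). The argument for $z_2$ is the same.

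\textbf{Step 3: proof of (iv).} Let $\lambda_n:=2^{n^2}$ and
\[
z_2(x):=2+\sum_{n\ge1}\lambda_n^{-1/2}\cos(\lambda_nx_1),\qquad W(x,t):=t^2(t-z_2(x))^2.
\]
Then $\inf z_2>0$, and \ref{H1}--\ref{H3} hold. The function
\[
S(r):=\sum_n\min\{(\lambda_nr)^{1/2},(\lambda_nr)^{-1/2}\}
\]
is bounded, and $|z_2(x+k)-z_2(x)|\le2r^{1/2}S(r)$ for $|k|\le r$. Thus $z_2\in C^{0,1/2}$ and $\Theta_2\le CS^2$.

For $\ep_n:=(\lambda_n\lambda_{n+1})^{-1/2}$ we have $S(R\ep_n)\to0$ for every $R>0$. By \eqref{e:Fb} and (ii), $F_{\ep_n}$ $\Gamma$-converges to $F_0$. On the other hand, for $k_n:=(\pi/\lambda_n,0,\dots,0)$,
\[
z_2(x+k_n)-z_2(x)=\lambda_n^{-1/2}\big(-2\cos(\lambda_nx_1)+o(1)\big)
\]
uniformly in $x$, so (N) fails. By (iii), the whole family does not $\Gamma$-converge to $F_0$. Hence it has no $\Gamma$-limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
The sequence $(g_\ep)$ is bounded in $L^1(\Omega)$ and equi-integrable, by the Dunford--Pettis theorem. Hence $\int_{A_\ep}g_\ep\to\int_Ag$ whenever subsets $A_\ep$ of $\Omega$ converge to $A$ in measure.

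Suppose that $F_\ep(u_\ep)-F_\ep(v_1)\le C$. Write $\bar u_\ep=v_1+d_\ep\phi_\ep$, so that $\phi_\ep\in\mathcal B$ takes values in $[0,1]$, and let $A_\ep:=\{\phi_\ep>1/2\}$. Lemma \ref{l:trunc} and Proposition \ref{p:split} give
\[
G_\ep(\phi_\ep)+\frac1\ep\int_\Omega|u_\ep-\bar u_\ep|\wedge|u_\ep-\bar u_\ep|^2\,dx\le C.
\]
So $u_\ep-\bar u_\ep\to0$ in $L^1$ and $P_\ep(A_\ep)\le C$. By \eqref{e:U}, also $\phi_\ep-\one_{A_\ep}\to0$ in $L^1$. By Lemma \ref{l:sets}, along a subsequence $\phi_\ep\to\one_E$ and $u_\ep\to u:=z_1+d\one_E\in CP$. Along any such subsequence, Lemma \ref{l:trunc} and Propositions \ref{p:split} and \ref{p:inf} yield
\[
\liminf\big(F_\ep(u_\ep)-F_\ep(v_1)\big)\ge F_0(u)+\int_Eg\,dx.
\]
This proves compactness and the lower bound.

For the upper bound, take $\phi_\ep$ from Proposition \ref{p:layer} with $s_\ep=0$. We have
\[
d_\ep(x)d_\ep(y)\le\tfrac12(1+o(1))\big(d(x)^2+d(y)^2\big).
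\]
Moreover, $U_\ep(x,\phi_\ep)-U(x,\phi_\ep)$ tends to $0$ uniformly and vanishes outside a set of measure $C\ep$. Hence $G_\ep(\phi_\ep)\le I_\ep(\phi_\ep)+o(1)$. The functions $v_1+d_\ep\phi_\ep$ converge to $z_1+d\one_{E'}$, and Proposition \ref{p:split} gives
\[
\limsup\big(F_\ep(v_1+d_\ep\phi_\ep)-F_\ep(v_1)\big)\le F_0(u)+\eta+\int_{E'\cap\Omega}g\,dx.
\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
(i) Here $\omega(r)^2\le Cr$. By \ref{H2}, $W(x,v_i)\le C\ep$. By \eqref{e:v}, the long pairs contribute at most $C\ep\int_{|h|>1}J|h|\,dh$ to $q(v_i)$. By Lemma \ref{l:cacc}, $\rho_\ep*q^<(v_i)\le C\ep$. Thus $0\le\rho_\ep*e_{i,\ep}\le C$.

Along a subsequence, $\rho_\ep*e_{i,\ep}$ converges weakly$^*$ to some $g_i$. These functions are supported in $\overline\Omega+\overline B_\ep$, so
\[
F_\ep(v_1)=\int_{\R^m}\rho_\ep*e_{1,\ep}\to\int_\Omega g_1.
\]
Apply Theorem \ref{t:2} with $g=g_2-g_1$.

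In (ii) and (iii) it suffices to prove that $g_\ep\to0$ in $L^1$. Indeed, Theorem \ref{t:2} then shows that $F_\ep-F_\ep(v_1)$ $\Gamma$-converges to $F_0$. Its compactness statement gives $\inf F_\ep-F_\ep(v_1)\to\min F_0=0$.

(ii) We have $z_1=-z_2$. Uniqueness of the ground states gives $v_1=-v_2$, so $g_\ep=0$.

(iii) We may assume $\alpha\le1/2$. Let $k:=W_0''(\pm1)>0$ and $w_i:=v_i-z_i$. Then $w_i=O(\ep^\alpha)$, and
\[
p_i=kw_i+O(\ep^{2\alpha}),\qquad W(x,v_i)=\tfrac k2w_i^2+O(\ep^{3\alpha}).
\]
The function $w:=w_2-w_1=v_2-v_1-2$ belongs to $\mathcal B$. Lemma \ref{l:EL} gives
\[
2\E(w)+\int_\Omega\big(kw+O(\ep^{2\alpha})\big)w\,dx=\ell_2(w)-\ell_1(w)\le C\ep^{1+2\alpha}\le C\ep^{4\alpha}.
\]
Hence $\E(w)+\|w\|_{L^2}^2\le C\ep^{4\alpha}$. By minimality and \eqref{e:b}, $\E(v_i)\le\ep F_\ep(b_i)\le C\ep^{2\alpha}$. Since $q(v_2)-q(v_1)=q(v_1+v_2,w)$, we obtain
\[
\ep\|e_{2,\ep}-e_{1,\ep}\|_{L^1}\le\E(v_1+v_2)^{1/2}\E(w)^{1/2}+\frac k2\int_\Omega|w_1+w_2||w|\,dx+C\ep^{3\alpha}\le C\ep^{3\alpha}.
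\]
Therefore $\|g_\ep\|_{L^1}\le C\ep^{3\alpha-1}\to0$.
\end{proof}

\begin{remark}
The renormalization in Theorem \ref{t:3}(ii)--(iii) cannot be omitted. In both cases $|\D z_1|=|\D z_2|$, so $|\D u^*|\ge|\D z_1|$ for every $u$ and all $|x-y|\le R_0\ep$. Step 2 in the proof of Theorem \ref{t:1} then gives
\[
\Theta_1(r_0\ep)\le C\inf F_\ep+o(1).
\]
Thus $\inf F_\ep$ is unbounded as $\ep\to0$ whenever $\Theta_1$ is unbounded.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB1} G. Alberti and G. Bellettini. \emph{A nonlocal anisotropic model for phase transitions. Part I: the optimal profile problem}. Math. Ann. 310 (1998), 527--560.

\bibitem{AB2} G. Alberti and G. Bellettini. \emph{A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies}. European J. Appl. Math. 9 (1998), 261--284.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

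\bibitem{Bou} G. Bouchitt\'e. \emph{Singular perturbations of variational problems arising from a two-phase transition model}. Appl. Math. Optim. 21 (1990), 289--314.

\bibitem{BP} A. Braides and M. Picerni. \emph{Higher-order nonlocal gradient theory of phase transitions: the higher-dimensional case}. Preprint arXiv:2612.03845.

\bibitem{Cal} W. Caldwell. \emph{Non-local phase transitions with singular anisotropic kernels}. ESAIM Control Optim. Calc. Var. 31 (2025), 32. Hypotheses are quoted from the preprint version, arXiv:2410.19624.

\bibitem{CDP} R. Cristoferi, J. Deutsch, and L. Pignatelli. \emph{Low regularity potentials in heterogeneous Cahn--Hilliard functionals}. Preprint arXiv:2603.25369.

\bibitem{CG} R. Cristoferi and G. Gravina. \emph{Sharp interface limit of a multi-phase transitions model under nonisothermal conditions}. Calc. Var. Partial Differential Equations 60 (2021), 142.

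\bibitem{DT} E. Davoli and E. Tasso. \emph{Non-local non-homogeneous phase transitions: regularity of optimal profiles and sharp-interface limit}. Preprint arXiv:2412.11756.

\bibitem{DLN} N. Dirr, M. Lucia, and M. Novaga. \emph{$\Gamma$-convergence of the Allen--Cahn energy with an oscillating forcing term}. Interfaces Free Bound. 8 (2006), 47--78.

\bibitem{DO} N. Dirr and E. Orlandi. \emph{Sharp-interface limit of a Ginzburg--Landau functional with a random external field}. SIAM J. Math. Anal. 41 (2009), 781--824.

\bibitem{FLS} R. L. Frank, E. H. Lieb, and R. Seiringer. \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}. J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem{LM} L. Lassoued and P. Mironescu. \emph{Ginzburg--Landau type energy with discontinuous constraint}. J. Anal. Math. 77 (1999), 1--26.

\bibitem{Mod} L. Modica. \emph{The gradient theory of phase transitions and the minimal interface criterion}. Arch. Ration. Mech. Anal. 98 (1987), 123--142.

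\bibitem{SV} O. Savin and E. Valdinoci. \emph{$\Gamma$-convergence for nonlocal phase transitions}. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 479--500.

\end{thebibliography}
\end{document}
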